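\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Gaussian Channel with an Oblivious Relay:\\ Structure of the Capacity-Achieving Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Communication over a Gaussian channel is studied when the output is observed by a relay that does not know the codebook and reaches the decoder through a link of finite rate. The capacity is an information bottleneck problem in which the input and the relay are optimized jointly, and the optimal input has been conjectured to be discrete. The conjecture is proved for the real scalar channel with one relay. For every average power and every link rate, it is shown that an optimal input exists and that every optimal input is discrete, with finitely many mass points in each bounded interval. Under a peak constraint the total number of mass points is finite. When only the average power is limited and time sharing is allowed, every mode that carries information has infinitely many mass points. For complex and multi-antenna channels, the support of every optimal input is shown to have Lebesgue measure zero. In particular, Gaussian signaling is never optimal.
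\end{abstract}

\section{Introduction}\label{sec:intro}

In a cloud radio access network, signals are received by simple radio units and decoded at a central processor. A radio unit that does not know the codebook can only compress what it observes and forward the description over a link of limited rate. Sanderovich \emph{et al.} \cite{SSSK} formalized such \emph{oblivious} relaying and found its capacity for a discrete memoryless channel. With one relay, the capacity is the information bottleneck function \cite{WW,TPB} maximized over the input distribution. Estella Aguerri \emph{et al.} \cite{EZCS} extended the theory to several users and to schemes with time sharing.

For the Gaussian channel this maximization has remained unsolved. If the input is required to be Gaussian, the best relay adds Gaussian quantization noise and the rate has a closed form \cite{SSSK,CGTW}. It was already observed in \cite{SSSK} that binary signaling does better for some values of the parameters. The survey of Zaidi, Estella-Aguerri and Shamai \cite{ZES} lists the optimal input as an open problem and records the conjecture that it is discrete. We are not aware of an earlier result that establishes discreteness for any power and link rate, or that excludes the Gaussian input for all of them.

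Discrete optimal inputs are familiar in channels without a relay. Smith \cite{Smith} found them in the peak-limited Gaussian channel, where the number of mass points is still being studied \cite{DYPS,FBD}. Abou-Faycal \emph{et al.} \cite{Abou} found them in the noncoherent Rayleigh channel, and Katz and Shamai \cite{KS} obtained infinitely many amplitude levels in the noncoherent AWGN channel. Chan \emph{et al.} \cite{CHK} treated vector channels, and Singh \emph{et al.} \cite{SDM} treated the Gaussian channel followed by a fixed finite quantizer. Our starting point is the argument of Gursoy, Poor and Verd\'u \cite{GPV} for the Rician channel. The Kuhn-Tucker condition provides an analytic function that vanishes on the support. If the support has a limit point, the function vanishes identically, and this is contradicted by a bound or by a singularity.

This argument does not apply as it stands to the oblivious relay. The problem is not concave, and the Gaussian input with the Gaussian quantizer satisfies the Kuhn-Tucker condition with equality at every point. We therefore apply the argument to a \emph{second-order} condition, obtained by perturbing the input and the relay together. Multiplicative perturbations of this kind were used by Gohari and Anantharam \cite{GA} to bound cardinalities, and Abbe and Zheng \cite{AZ} used Hermite perturbations to improve on Gaussian inputs in other networks. The new step is to turn the second-order inequality into a family of analytic identities on the support, one for each perturbation of the relay. A discontinuous perturbation then produces a jump that only a useless relay can balance.

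In this paper, we settle the conjecture for the real scalar channel with a single relay. Section \ref{sec:model} describes the channel. Section \ref{sec:main} derives the optimality conditions and the structure of the optimal input under average and peak power constraints. Section \ref{sec:ts} treats time sharing, and Section \ref{sec:conclusion} summarizes the results and the cases that remain open.

\section{Channel Model}\label{sec:model}

The relay observes the output of the memoryless channel
\begin{equation}\label{eq:model}
Y=X+N,
\end{equation}
where $N$ is a standard Gaussian vector in $\R^n$, independent of $X$, with density $\phi$. The input satisfies
\begin{equation}\label{eq:power}
X\in\mathcal X,\qquad E\{c(X)\}\le P,\qquad c(x)=x^{T}\Gamma x,
\end{equation}
where $\Gamma$ is positive definite and $\mathcal X$ is either $\R^n$ or a closed ball of positive radius centered at the origin. The real scalar channel is the case $n=1$, $c(x)=x^2$, and the complex channel is the case $n=2$. For a multi-antenna channel, $X$ is the noiseless received signal, written in orthonormal coordinates on the range of the channel matrix, and $c(x)$ is the least transmit power that produces $x$.

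The relay is described by a Markov kernel $W$ from $Y$ to a random variable $U$ with values in an arbitrary standard Borel space. Thus $X-Y-U$ is a Markov chain. If $\mu$ denotes the input distribution and $R$ the link rate, the capacity formula of \cite{SSSK} reads
\begin{equation}\label{eq:cap}
C(P,R)=\sup\big\{I(X;U):\ \mu \text{ satisfies (\ref{eq:power})},\ I(Y;U)\le R\big\}.
\end{equation}
We take (\ref{eq:cap}) as the definition of the problem, and call a pair $(\mu,W)$ that attains the supremum \emph{optimal}. Information is measured in nats, and $0<P,R<\infty$ unless otherwise stated. We have $C(P,R)>0$, as is seen from a binary input and a one-bit quantizer whose output is erased with high probability.

Let $p=\phi*\mu$ be the density of $Y$ and let $\nu$ be the distribution of $U$. Since $I(Y;U)<\infty$, we can write $W(\ud u|y)=w(u|y)\,\nu(\ud u)$ for almost every $y$. Define
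\begin{equation}\label{eq:defs}
v(u|x)=\int\phi(y-x)w(u|y)\,\ud y,\quad \ell(x,u)=\ln v(u|x),\quad m(y,u)=E\{\ell(X,u)\,|\,Y=y\}.
\end{equation}
After discarding a $\nu$-null set,
\begin{equation}\label{eq:norm}
\int v(u|x)\,\mu(\ud x)=\int w(u|y)p(y)\,\ud y=1\qquad\text{for all }u.
\end{equation}
The information densities $i_X=\ell(X,U)$ and $i_Y=\ln w(U|Y)$ are integrable, with means $I(X;U)$ and $I(Y;U)$. The Markov property gives $E\{i_X|Y,U\}=m(Y,U)$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable.

We will also use a standard variational bound. Let $(\mu',W')$ be any pair, and suppose that $W'(\cdot|y)$ has density $w'(\cdot|y)$ with respect to some probability measure, with $E'\{\ln w'(U|Y)\}<\infty$. Let $\rho\ge0$ satisfy $\int\rho(x,u)\,\mu'(\ud x)=1$ for all $u$. Two applications of the nonnegativity of divergence give, for $\beta\ge0$,
\begin{equation}\label{eq:var}
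I'(X;U)-\beta I'(Y;U)\ge E'\{\ln\rho(X,U)-\beta\ln w'(U|Y)\},
\end{equation}
where primes refer to the pair $(\mu',W')$.

\section{Channel Capacity and Optimal Input Distribution}\label{sec:main}

In this section, we first show that optimal pairs exist and derive two conditions that they must satisfy. These three propositions hold for both choices of $\mathcal X$. We then determine the structure of the input under each power constraint.

\begin{proposition}\label{prop:exist}
The supremum in (\ref{eq:cap}) is attained, and $C$ is upper semicontinuous on $[0,\infty)^2$.
\end{proposition}
\emph{Proof}: Let $(X_j,Y_j,U_j)$ be feasible for $(P_j,R_j)\to(P,R)$, with $I(X_j;U_j)$ convergent. It suffices to find a triple that is feasible for $(P,R)$ and has $I(X;U)\ge\lim I(X_j;U_j)$.

Replace $U_j$ by the conditional distribution of $(X_j,Y_j)$ given $U_j$. This preserves both mutual informations and the Markov property, and places $U_j$ in the Polish space of probability measures on $\R^{2n}$. The laws of $(X_j,Y_j)$ are tight, and by Markov's inequality so are the laws of $U_j$. Along a subsequence, $(X_j,Y_j,U_j)$ therefore converges in distribution to a triple $(X,Y,U)$, which satisfies (\ref{eq:model}) and (\ref{eq:power}). Mutual information is weakly lower semicontinuous \cite{Posner}, so $I(Y;U)\le R$.

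For bounded continuous $f$, the functions $E\{f(X_j)|Y_j=y\}=\phi*(f\mu_j)/(\phi*\mu_j)$ converge locally uniformly to $E\{f(X)|Y=y\}$. Hence $X-Y-U$ is a Markov chain. For bounded continuous $f$ and $g$, the identity $E\{f(X_j,Y_j)g(U_j)\}=E\{g(U_j)\int f\,\ud U_j\}$ passes to the limit. Hence $U$ is the conditional distribution of $(X,Y)$ given $U$.

Let $\mathcal I(\pi)$ be the mutual information of a joint distribution $\pi$. As $\mathcal I$ is nonnegative and lower semicontinuous,
\[
\liminf I(X_j;Y_j|U_j)=\liminf E\{\mathcal I(U_j)\}\ge E\{\mathcal I(U)\}=I(X;Y|U).
\]
With $q$ the density proportional to $e^{-|y|}$, the differential entropy of $Y_j$ is $-D(P_{Y_j}\|q)-E\{\ln q(Y_j)\}$. The first term is upper semicontinuous. The second converges because the second moments are bounded. Thus $\limsup I(X_j;Y_j)\le I(X;Y)$, and the identity $I(X;U)=I(X;Y)-I(X;Y|U)$ completes the proof. \hfill$\square$

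\medskip
The first condition is the self-consistent equation of the information bottleneck \cite{TPB}. We include a proof because we need its regularity properties. Below, $K$ is a finite constant that may depend on the pair and may change from line to line.

\begin{proposition}[Kuhn-Tucker Condition for the Relay]\label{prop:kt}
Let $(\mu,W)$ be optimal. There is a $\beta\ge0$ such that, with $\mu$ fixed, $W$ maximizes $I(X;U)-\beta I(Y;U)$ over all kernels with $I(Y;U)<\infty$. Any such $\beta$ lies in $(0,1)$, and after a modification on null sets,
\begin{equation}\label{eq:gibbs}
w(u|y)=\frac{e^{m(y,u)/\beta}}{Z(y)},\qquad Z(y)=\int e^{m(y,u)/\beta}\,\nu(\ud u).
\end{equation}
The functions $m(\cdot,u)$ and $Z$ are continuous, and there is a finite measurable function $\kappa(u)$ such that
\begin{gather}
\ell(x,u)\ge-\kappa(u)(1+|x|^2),\qquad |\ln Z(y)|\le K(1+|y|^2),\label{eq:b1}\\
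-\kappa(u)(1+|y|^2)\le m(y,u)\le K(1+|y|^2).\label{eq:b2}
\end{gather}
\end{proposition}
\emph{Proof}: For fixed $\mu$, the supremum of $I(X;U)$ subject to $I(Y;U)\le r$ is nondecreasing in $r$. It is also concave, since $U$ may record a random choice between two kernels. Any supergradient at $r=R$ can serve as $\beta$.

Suppose that $\beta=0$. Comparing $W$ with fine finite quantizers gives $I(X;U)=I(X;Y)$. Then the posterior $P_{X|Y}$ is almost surely a function of $U$ as well as of $Y$. The input is not constant, so the set of outputs with a given posterior lies in a hyperplane. The law of the posterior therefore has no atoms, and $I(Y;U)=\infty$, which is impossible.

Suppose that $\beta\ge1$. Comparing $W$ with a constant kernel gives $I(Y;U|X)=I(Y;U)-I(X;U)=0$. Since $\phi>0$, the kernel $W(\cdot|y)$ is then the same for almost every $y$, which contradicts $C(P,R)>0$.

We turn to the bounds. Jensen's inequality gives
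\begin{equation}\label{eq:plower}
p(y)\ge\phi(0)\exp\big(-\tfrac12E\{|y-X|^2\}\big),
\end{equation}
and also $E\{|y-X|^2\,|\,Y=y\}\le2\ln(\phi(0)/p(y))$. Hence $E\{|X|^2|Y=y\}\le K(1+|y|^2)$. By (\ref{eq:norm}), there is a least positive integer $J=J(u)$ with $\int_{|y|\le J}w(u|y)\,\ud y\ge1/J$. Then $v(u|x)\ge\phi(0)e^{-(|x|+J)^2/2}/J$. This proves the lower bounds on $\ell$ and $m$ for a suitable $\kappa$. By Jensen's inequality and (\ref{eq:norm}),
\[
m(y,u)\le\ln\frac{\int v(u|x)\phi(y-x)\,\mu(\ud x)}{p(y)}\le\ln\frac{\phi(0)}{p(y)}\le K(1+|y|^2).
\]
The lower bound on $\ell$ and the inequality $\ell\le v$ show that $\ell(\cdot,u)\in L^1(\mu)$, so $m(\cdot,u)$ is continuous. Dominated convergence now shows that $Z$ is continuous. The upper bound on $\ln Z$ follows from (\ref{eq:b2}), and the lower bound follows by restricting the integral to a set of positive measure on which $\kappa$ is bounded.

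Finally, let $w^*=e^{m/\beta}/Z$, and note that $\ln w^*\le K(1+|y|^2)$. By (\ref{eq:var}) with $\rho=v$, the kernel with density $w^*$ achieves a value of at least $\beta E\{\ln Z(Y)\}$. The value achieved by $W$ is
\[
E\{m(Y,U)-\beta i_Y\}=\beta E\{\ln Z(Y)\}-\beta E\left\{\ln\frac{w(U|Y)}{w^*(U|Y)}\right\}.
\]
The last expectation is a conditional divergence. It must vanish, so $w=w^*$ almost everywhere. \hfill$\square$

\medskip
From now on we use the version (\ref{eq:gibbs}) of $w$. It is positive, continuous in $y$, and at most $e^{K(1+|y|^2)}$ uniformly in $u$.

\begin{proposition}[Second-Order Condition]\label{prop:second}
Let $(\mu,W)$ be optimal. Let $a=a(X)$ and $b=b(Y,U)$ be bounded and satisfy
\begin{gather}
E\{a\}=E\{a\,c(X)\}=E\{a\,i_Y\}=0,\label{eq:acond}\\
E\{b|Y\}=0,\qquad E\{b\,i_Y\}=0.\label{eq:bcond}
\end{gather}
Then
\begin{equation}\label{eq:second}
\big|E\{ab\,[\ell(X,U)-m(Y,U)]\}\big|\le2\,\|b\|\;\|E\{a|U\}\|.
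\end{equation}
\end{proposition}
\emph{Proof}: Let $b_0=\arctan i_Y-E\{\arctan i_Y|Y\}$. Since $I(Y;U)>0$, the random variable $i_Y$ is not a function of $Y$, and so $E\{b_0i_Y\}>0$. For small real $s$ and $t$, multiply the joint distribution of $(X,Y,U)$ by
\[
r=(1+sa)(1+sb+tb_0).
\]
The result corresponds to the input $(1+sa)\mu$ and the kernel $(1+sb+tb_0)W$. The new input has the same support and the same power as $\mu$.

Let $F(s,t)$ and $G(s,t)$ be the new values of $I(X;U)$ and $I(Y;U)$. For a set $S$ of variables, put $r_S=E\{r|S\}$ and $\Delta_S=E\{r_S\ln r_S\}$. Then
\[
F=E\{r\,i_X\}+\Delta_{XU}-\Delta_X-\Delta_U,\qquad
G=E\{r\,i_Y\}+\Delta_{YU}-\Delta_Y-\Delta_U.
\]
Each $r_S$ has mean one and is a polynomial in $(s,t)$ with bounded coefficients. Hence $F$ and $G$ are smooth near the origin, and $\Delta_S=\frac12\|r_S-1\|^2+O(|s|^3+|t|^3)$. At the origin,
\begin{gather*}
\partial_sG=E\{(a+b)i_Y\}=0,\qquad \partial_tG=E\{b_0i_Y\}>0,\\
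\partial_t(F-\beta G)=E\{b_0(i_X-\beta i_Y)\}=\beta E\{b_0\ln Z(Y)\}=0,
\end{gather*}
where the last line uses (\ref{eq:gibbs}). By the Implicit Function Theorem, $G$ is constant along a smooth curve $t(s)$ with $t(0)=t'(0)=0$. The pairs on this curve are feasible, so $F-\beta G$ has a local maximum along it at $s=0$. Since $t'(0)=0$ and $\partial_t(F-\beta G)=0$, it follows that $\partial_s^2(F-\beta G)\le0$ at the origin.

The Markov property gives $E\{b|X,Y\}=0$. At $t=0$ we therefore have
\begin{align*}
r_X&=1+sa,& r_{XU}&=r_X\,(1+sE\{b|X,U\}),\\
r_Y&=1+sE\{a|Y\},& r_{YU}&=r_Y\,(1+sb).
\end{align*}
Collecting the coefficients of $s^2$ in $F-\beta G$, we obtain
\[
E\{ab(i_X-\beta i_Y)\}+\frac12\|E\{b|X,U\}\|^2-\frac\beta2\|b\|^2-\frac{1-\beta}2\|E\{a+b|U\}\|^2\le0.
\]
Drop the second term and use $\|E\{a+b|U\}\|^2\le2\|E\{a|U\}\|^2+2\|b\|^2$ to get
\[
E\{ab(i_X-\beta i_Y)\}\le\|b\|^2+\|E\{a|U\}\|^2.
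\]
Here $\beta i_Y=m(Y,U)-\beta\ln Z(Y)$ and $E\{ab\ln Z(Y)\}=0$. Replacing $(a,b)$ by $(\theta a,\pm b/\theta)$ and optimizing over $\theta>0$ gives (\ref{eq:second}). \hfill$\square$

\medskip
The scalar Gaussian pair illustrates the meaning of (\ref{eq:second}), although we will not use this example. Let $X$ be Gaussian with variance $P$, and let $U-Y$ be independent Gaussian noise with variance $\sigma^2$. Take $a$ to be the normalized Hermite polynomial of degree $d\ge3$, and take $b=(U-Y)g'(Y)$ with $g(y)=E\{a|Y=y\}$. If we disregard the requirement of boundedness, (\ref{eq:second}) becomes
\[
\frac{\sigma^2d}{(1+\sigma^2)^2(1+P)}\left(\frac P{1+P}\right)^d\le4\left(\frac P{1+P+\sigma^2}\right)^d,
\]
which fails for large $d$. The relay can profit from fine structure in the input, while the cost of that structure is measured only after compression.

\subsection{Average Power Limited Input}

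We now take $\mathcal X=\R^n$ and state the main result.

\begin{theorem}\label{thm:main}
Let $0<P,R<\infty$. For the real scalar channel, every capacity-achieving input is discrete, with finitely many mass points in each bounded interval. In any dimension $n$, the support of every capacity-achieving input has Lebesgue measure zero.
\end{theorem}
\emph{Proof}: Let $(\mu,W)$ be optimal and let $E_0$ be the support of $\mu$. Call $x_0$ a \emph{point of uniqueness} if, on every open ball $B$ centered at $x_0$, the only real-analytic function vanishing on $E_0\cap B$ is zero.

When $n=1$, every limit point of $E_0$ is a point of uniqueness by the Identity Theorem. In any dimension, a Lebesgue density point of $E_0$ is a point of uniqueness, because the zero set of a nonzero real-analytic function on a ball has measure zero \cite{Mityagin}. It is therefore enough to assume that a point of uniqueness $x_0$ exists and to reach a contradiction. There are three steps.

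i) We construct a family of perturbations of the relay, indexed by a function $\chi(y)$.

ii) For each $\chi$, we convert (\ref{eq:second}) into an identity between analytic functions on $E_0$, and extend it to a ball.

iii) We compare the identities for a discontinuous function and its translate, and conclude that $U$ is independent of $Y$.

\medskip
\textbf{Step i)} For $j\ge1$, let
\[
A_j=\Big\{u:\ \kappa(u)\le j,\ \int\phi(y-x_0)e^{|y|}w(u|y)\,\ud y\le j\Big\}.
\]
The integral in this definition has finite $\nu$-mean. Hence the sets $A_j$ increase to a set of full measure. Fix $j$ and a bounded measurable function $k(u)$ that vanishes outside $A_j$ and satisfies $\int k\,\ud\nu=0$. Define
\[
L(x)=\int k(u)\ell(x,u)\,\nu(\ud u),\qquad M(y)=\int k(u)m(y,u)\,\nu(\ud u).
\]
By (\ref{eq:b2}) and dominated convergence, $M$ is continuous.

For $u\in A_j$, the integral defining $v(u|x)$ extends to an analytic function on the complex ball $|z-x_0|<1$, bounded there uniformly in $u$. Moreover $v(u|x_0)\ge e^{-j(1+|x_0|^2)}$. By Cauchy's estimates, there is a $\delta>0$ such that
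\[
|v(u|z)-v(u|x_0)|\le\tfrac12v(u|x_0)\qquad\text{for }|z-x_0|<\delta,\ u\in A_j.
\]
On this smaller ball, $\ell(z,u)$ is analytic and uniformly bounded. Consequently $L$ is bounded and real analytic on $B=\{x\in\R^n:|x-x_0|<\delta\}$.

Call a bounded measurable function $\chi$ with compact support \emph{admissible} if
\begin{equation}\label{eq:adm}
\int\chi(y)M(y)p(y)\,\ud y=0.
\end{equation}
For such a function, put
\[
b(y,u)=\frac{\chi(y)k(u)}{w(u|y)}.
\]
By (\ref{eq:gibbs})--(\ref{eq:b2}), $b$ is bounded. We have $E\{b|Y=y\}=\chi(y)\int k\,\ud\nu=0$. Since $\int k\ln w\,\ud\nu=M/\beta$, condition (\ref{eq:adm}) gives $E\{b\,i_Y\}=0$. Thus $b$ satisfies (\ref{eq:bcond}).

\medskip
\textbf{Step ii)} Let $\mathcal A$ be the space of bounded measurable functions $a(x)$ that vanish outside $B$. For $a\in\mathcal A$,
\[
E\{ab\,[\ell(X,U)-m(Y,U)]\}=\int a\Psi\,\ud\mu,\qquad \Psi=L\cdot(\phi*\chi)-\phi*(\chi M).
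\]
On the subspace of $\mathcal A$ defined by (\ref{eq:acond}), Proposition \ref{prop:second} shows that $\int a\Psi\,\ud\mu$ is a bounded linear functional of $E\{a|U\}\in L^2(\nu)$. By the Riesz Representation Theorem, it equals $E\{a(X)h(U)\}$ for some $h\in L^2(\nu)$. A linear functional that vanishes wherever the three functionals in (\ref{eq:acond}) vanish is a linear combination of them. Hence there are constants $\alpha_0,\alpha_1,\alpha_2$ with
\[
\int a\Psi\,\ud\mu=E\big\{a(X)\,[h(U)+\alpha_0+\alpha_1c(X)+\alpha_2i_Y]\big\}\qquad\text{for all }a\in\mathcal A.
\]
Define
\begin{gather*}
H(y)=\int h(u)w(u|y)\,\nu(\ud u),\qquad D(y)=\int w(u|y)\ln w(u|y)\,\nu(\ud u),\\
S_\chi(y)=H(y)+\alpha_0+\alpha_1\big(c(y)-\operatorname{tr}\Gamma\big)+\alpha_2D(y).
\end{gather*}
The Markov property and the identity $\phi*(c-\operatorname{tr}\Gamma)=c$ now give
\begin{equation}\label{eq:onsupport}
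\Psi=\phi*S_\chi\qquad\mu\text{-almost everywhere on }B.
\end{equation}

We need two properties of $S_\chi$. First, it is \emph{continuous}. This follows by dominated convergence, because $w(u|y)$ is continuous in $y$ and locally bounded uniformly in $u$.

Second, $\phi*|S_\chi|$ is finite everywhere. Indeed, $0\le D(y)\le K(1+|y|^2)$, while $\int H^2p\,\ud y\le\|h(U)\|^2$ and
\[
\big(\phi*|H|\big)(x)^2\le\|h(U)\|^2\int\frac{\phi(y-x)^2}{p(y)}\,\ud y<\infty
\]
by (\ref{eq:plower}). It follows that $\phi*S_\chi$ extends to an entire function.

Both sides of (\ref{eq:onsupport}) are thus real analytic on $B$, and by continuity they agree on $E_0\cap B$. Since $x_0$ is a point of uniqueness, they agree on all of $B$. Put $\xi=\phi\chi$ and $T_\xi=\phi S_\chi$, and multiply the identity by $e^{|x|^2/2}$. For every admissible $\chi$ we obtain
\begin{equation}\label{eq:laplace}
L(x)\int e^{x\cdot y}\xi(y)\,\ud y=\int e^{x\cdot y}\big[\xi(y)M(y)+T_\xi(y)\big]\,\ud y,\qquad x\in B.
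\end{equation}
Here $T_\xi$ is continuous, and both integrals converge absolutely for every $x\in\R^n$.

\medskip
\textbf{Step iii)} Fix $\tau\in\R^n$ and a ball $Q$ whose boundary contains the origin. We look for a continuous function $\zeta$ with compact support such that, with
\[
\xi=\mathbf 1_Q+\zeta,\qquad \xi_\tau(y)=\xi(y-\tau),
\]
both $\xi/\phi$ and $\xi_\tau/\phi$ are admissible. These are two linear conditions on $\xi$, each given by integration against a continuous function. Under the corresponding map into $\R^2$, the continuous functions with compact support have a linear subspace as their image. This subspace is closed, so by approximation it contains the image of $-\mathbf 1_Q$. Hence $\zeta$ exists.

Translation by $\tau$ multiplies a Laplace transform by $e^{x\cdot\tau}$. Applying (\ref{eq:laplace}) to $\xi$ and to $\xi_\tau$, we see that
\[
\xi_\tau M+T_{\xi_\tau}\qquad\text{and}\qquad(\xi M+T_\xi)(\cdot-\tau)
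\]
have the same Laplace transform on $B$. These transforms are entire, so they also agree for imaginary arguments, and the two functions are equal almost everywhere. Equivalently,
\[
\mathbf 1_Q(y)\big[M(y+\tau)-M(y)\big]=T_\xi(y)-T_{\xi_\tau}(y+\tau)-\zeta(y)\big[M(y+\tau)-M(y)\big]
\]
for almost every $y$. The right-hand side is continuous. It equals zero outside $Q$ and $M(y+\tau)-M(y)$ inside $Q$. Approaching the origin from both sides gives $M(\tau)=M(0)$.

Since $\tau$, $k$ and $j$ were arbitrary, we have shown that
\[
\int k(u)\big[m(y,u)-m(0,u)\big]\,\nu(\ud u)=0
\]
for every $y$ and every bounded $k$ of mean zero that vanishes outside some $A_j$. Therefore $m(y,\cdot)-m(0,\cdot)$ is $\nu$-almost everywhere constant. By (\ref{eq:gibbs}), $W(\cdot|y)=W(\cdot|0)$ for all $y$. Then $I(X;U)=0$, which contradicts $C(P,R)>0$. \hfill$\square$

\medskip
Theorem \ref{thm:main} shows that no input with a density, or even with an absolutely continuous part, achieves capacity. For the real scalar channel, the best rate with a Gaussian input is attained and is known in closed form \cite{SSSK,CGTW}. We thus obtain the strict inequality
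\[
C(P,R)>\frac12\ln\frac{1+P}{1+Pe^{-2R}}\qquad\text{for all }0<P,R<\infty.
\]
This contrasts with the unlimited link, $R=\infty$, for which the Gaussian input is the unique optimum. An arbitrarily mild limit on the link rate is enough to make the optimal input discrete.

\subsection{Peak Power Limited Input}

We next consider the real scalar channel with $\mathcal X=[-A,A]$. The average power constraint may be kept, or removed by taking $P=A^2$.

\begin{theorem}\label{thm:peak}
Under the peak constraint $|X|\le A$, with or without an average power constraint, and for every $0<R<\infty$, every capacity-achieving input has a finite number of mass points.
\end{theorem}
\emph{Proof}: Propositions \ref{prop:exist}--\ref{prop:second} hold for this choice of $\mathcal X$. The proof of Theorem \ref{thm:main} uses optimality only through these propositions, and it does not require the ball $B$ to lie in $\mathcal X$. The support therefore has no limit point. Being compact, it is finite. \hfill$\square$

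\section{Oblivious Relaying with Time Sharing}\label{sec:ts}

In this section, we let the transmitter and the relay switch between several modes according to a schedule known to all parties, as in \cite{EZCS}. We consider the real scalar channel with $\mathcal X=\R$. A \emph{scheme} is a finite family of pairs $(\mu_q,W_q)$ with positive weights $\pi_q$ that sum to one. The capacity becomes
\begin{equation}\label{eq:ts}
\overline C(P,R)=\sup\Big\{\sum_q\pi_qI(X_q;U_q):\ \sum_q\pi_qE\{X_q^2\}\le P,\ \sum_q\pi_qI(Y_q;U_q)\le R\Big\},
\end{equation}
which is the concave envelope of $C$. Call a mode \emph{active} if $I(X_q;U_q)>0$. The next theorem determines the number of mass points. Its proof adds a rare, large symbol to the input, in the manner of flash signaling \cite{Verdu}.

\begin{theorem}\label{thm:ts}
For $0<P,R<\infty$, the supremum in (\ref{eq:ts}) is attained. In every optimal scheme, the input of each active mode is discrete and its support is unbounded in both directions. It has infinitely many mass points, with finitely many in each bounded interval.
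\end{theorem}
\emph{Proof}: By Carath\'eodory's Theorem, four modes suffice. Take a maximizing sequence of such schemes along which the weights converge. A mode whose weight $\pi$ tends to zero contributes at most $\frac\pi2\ln(1+P/\pi)$, which also tends to zero. The other modes have bounded powers and link rates, so Proposition \ref{prop:exist} gives an optimal scheme.

The function $\overline C$ is concave and nondecreasing, so it has a supergradient $(\lambda,\beta)$ at $(P,R)$ with $\lambda,\beta\ge0$. Every pair with finite power and finite link rate satisfies
\[
\mathcal L:=I(X;U)-\beta I(Y;U)-\lambda E\{X^2\}\le\overline C(P,R)-\beta R-\lambda P.
\]
The average of $\mathcal L$ over the modes of an optimal scheme is at least the right-hand side. Hence every mode maximizes $\mathcal L$.

Let $(\mu,W)$ be an active mode, with power $P_0>0$. It is optimal in (\ref{eq:cap}) for its own power and link rate, so $\mu$ is discrete with a locally finite support by Theorem \ref{thm:main}. Proposition \ref{prop:kt} applies with the present $\beta$, so $0<\beta<1$. Comparison with the zero input and a constant kernel gives $\mathcal L\ge0$, whence
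\[
\lambda P_0\le(1-\beta)I(X;U)\le\frac{1-\beta}2\ln(1+P_0).
\]
It follows that
\begin{equation}\label{eq:lambda}
\lambda<\frac{1-\beta}2.
\end{equation}

Assume now that $X\le A$ almost surely for some $A\ge0$. For large $s$, put
\[
t=s+\sqrt s,\qquad \epsilon=e^{-(s-A)^2/2},\qquad \mu'=(1-\epsilon)\mu+\epsilon\delta_t.
\]
Let the new relay output a new symbol $*$ when $y>s$, and act as $W$ otherwise. With respect to $(1-\epsilon)\nu+\epsilon\delta_*$, its density is $1/\epsilon$ at $*$ when $y>s$, and $w(u|y)/(1-\epsilon)$ when $y\le s$. We apply (\ref{eq:var}) with
\[
\rho(x,u)=v(u|x),\quad \rho(t,u)=1,\quad \rho(x,*)=\frac1{2(1-\epsilon)},\quad \rho(t,*)=\frac1{2\epsilon},
\]
where $x\le A$ and $u\ne*$. Under the original input, the Gaussian tail bound gives
\begin{equation}\label{eq:tail}
P\{Y>s\}=o(\epsilon),\qquad E\{(1+Y^2)\mathbf 1_{\{Y>s\}}\}=o(\epsilon s^2)\qquad(s\to\infty).
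\end{equation}
We split the right-hand side of (\ref{eq:var}) into four events.

i) On $\{X\le A,\ Y\le s\}$, the integrand is $i_X-\beta i_Y+\beta\ln(1-\epsilon)$. Under the original pair, $E\{i_X-\beta i_Y|Y\}=\beta\ln Z(Y)$. By (\ref{eq:b1}) and (\ref{eq:tail}), the contribution is $I(X;U)-\beta I(Y;U)+o(\epsilon s^2)$.

ii) On $\{X\le A,\ Y>s\}$, the integrand is at least $-\ln2-\beta\ln(1/\epsilon)$. By (\ref{eq:tail}), the contribution is at least $-o(\epsilon s^2)$.

iii) On $\{X=t,\ Y\le s\}$, the integrand is at least $-K(1+Y^2)$. This event requires $N\le-\sqrt s$, so the contribution is at least $-o(\epsilon s^2)$.

iv) On $\{X=t,\ Y>s\}$, the integrand is $(1-\beta)\ln(1/\epsilon)-\ln2$. This event has probability $\epsilon(1-o(1))$, so the contribution is $\epsilon s^2\big[(1-\beta)/2+o(1)\big]$.

The power increases by at most $\epsilon t^2$. Altogether, $\mathcal L$ increases by at least
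\[
\epsilon s^2\left[\frac{1-\beta}2-\lambda-o(1)\right],
\]
which is positive for large $s$ by (\ref{eq:lambda}). This contradicts the maximality of $\mathcal L$. The support is therefore unbounded above, and by reflection it is unbounded below. \hfill$\square$

\medskip
In particular, time sharing among Gaussian inputs does not achieve $\overline C(P,R)$. Theorem \ref{thm:ts} also applies to the problem (\ref{eq:cap}) at every point where $C(P,R)=\overline C(P,R)$, since an optimal pair is then an optimal scheme with one mode.

\section{Conclusion}\label{sec:conclusion}

We have studied the optimal input of the Gaussian channel with one oblivious relay. By applying analytic continuation to a second-order optimality condition, we have proved that every optimal input of the real scalar channel is discrete, for all powers and all finite link rates. The number of mass points is finite under a peak constraint. With time sharing and only an average power constraint, it is infinite in each active mode. In all dimensions, optimal inputs are singular, so Gaussian signaling never achieves capacity.

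Three questions remain open. First, we have not determined whether the number of mass points is infinite in (\ref{eq:cap}) at points, if there are any, where $C<\overline C$. Second, for $n\ge2$ our argument does not exclude supports that contain curves. Third, the conjecture in \cite{ZES} also concerns networks with several relays, which our results do not cover. In that setting the function $h$ in Step ii) depends on the outputs of all the relays, and its conditional mean need not be a convolution with the noise density of any one of them.

\end{document}
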